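\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Real}{\mathbb R}
\newcommand{\T}{\mathbb T}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]


\begin{document}

\title[Quasi-linear dynamics in NLS without normal forms]{Quasi-linear dynamics in the periodic
nonlinear Schr\"odinger equation without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A short proof is given of the theorem of Erdo\u{g}an and Zharnitsky on nearly linear evolution of
spectrally broad data in the periodic cubic Schr\"odinger equation. The solution is expanded in an
absolutely convergent Fourier series in time. The one estimate that is needed follows from the
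triangle inequality and the divisor bound.
\end{abstract}

\section{Introduction}
The cubic nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{eq:nls}
iq_t+q_{xx}+2|q|^2q=0,\qquad x\in\T=\Real/2\pi\Z,
\end{equation}
is a model for a periodic train of pulses in an optical fiber. Very short pulses are observed to
propagate almost as if the fiber were linear, although their energy is not small and cannot escape
to infinity. Erdo\u{g}an and Zharnitsky \cite{ErdZha} turned this observation into a theorem: if
the energy is spread over about $1/\eps$ harmonics, then the solution follows a linear flow up to
times of order almost $1/\eps$. Their proof uses two canonical transformations, estimates of
six-linear sums and iterated Poisson brackets, and bounds on the derivatives of the transformations.

Nearly linear behavior was later established for KdV \cite{ETZ1,ETZ2}, in the second paper by the
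differentiation by parts method of \cite{BIT}. For other comparisons of periodic NLS with the
linear flow, see, {\em e.g.}, \cite{ErdTzi,KST}. The work closest to this note concerns
well-posedness for data with Fourier coefficients in $\ell^p$, $p<\infty$. It was proved by Christ
\cite{Chr} with an expansion indexed by trees, by Gr\"unrock and Herr \cite{GruHer} with Fourier
restriction norms, and by Oh and Wang \cite{OhWan2} with the infinite normal form scheme of
\cite{GKO}. Global $\ell^p$ bounds were derived from integrability in \cite{OhWan1}. Since
spectrally broad data are small in $\ell^p$ for $p>2$, that theory offers a second route to
quasi-linear behavior, at the price of its multilinear estimates.

We give a direct proof of the full theorem. The nonlinearity is written as a sum of pointwise
products of three shifted sequences. Each product has size $\eps$ and oscillates with an integer
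frequency, and few products share a frequency. If the solution is measured by the sum of the norms
of its Fourier coefficients in time, then the products can be integrated one by one and their norms
simply added. The two hypotheses on the data form a single norm, so the resulting estimate
can be iterated. No normal form, integration by parts, duality argument, Strichartz estimate or
integrability is used.

Several ingredients are borrowed. The system \eqref{eq:v} below and the use of the divisor bound
for it are as in \cite{Chr,GruHer}. Divisor counting and weights in the time frequency go back to
Bourgain \cite{Bou}. Reducing an estimate to modulated free waves is the standard transference
principle, see, {\em e.g.}, \cite[Section~2.6]{Tao}, and $L^1$ norms in the time frequency are
familiar as auxiliary norms \cite{GTV}. A good bound at each fixed frequency is paired with a crude
bound for the whole nonlinearity in \cite{Kis}, within a normal form scheme. Our contribution is the
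choice of norms \eqref{eq:norm} and \eqref{eq:W}, which reduces the theorem to the elementary
Lemma~\ref{lem:sum}.

\section{Main Results}\label{sec:main}
As in \cite{ErdZha}, solutions are those of Bourgain \cite{Bou}: for every $q(\cdot,0)\in L^2(\T)$
and $T>0$, equation \eqref{eq:nls} has a unique solution in $C([0,T];L^2)\cap L^4(\T\times[0,T])$.
It depends continuously on the data, and its $L^2$ norm is constant. We write
\[
q(x,t)=\sum_{n\in\Z}u(n,t)e^{inx},\qquad P=\frac1{2\pi}\|q(\cdot,0)\|_{L^2}^2=\sum_n|u(n,t)|^2 .
\]
The following is Theorem~2.1 of \cite{ErdZha}, with the dependence on $C$ made explicit.

\begin{theo}\label{thm:main}
Let $C>0$ and $\eps\in(0,1)$, and suppose that
\begin{equation}\label{eq:hyp}
\|u(\cdot,0)\|_{\ell^\infty}\le C\eps^{\frac12},\qquad \|u(\cdot,0)\|_{\ell^1}\le C\eps^{-\frac12}.
\end{equation}
Then, for every $\gamma>0$ and every $t>0$,
\begin{equation}\label{eq:claim}
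\|q(\cdot,t)-e^{it(\Delta+4P)}q(\cdot,0)\|_{L^2}\les C^3\la t\ra\,\eps^{1-\gamma},
\end{equation}
with a constant that depends on $\gamma$ alone.
\end{theo}

\begin{rmk}
The same proof applies to the defocusing equation, with $-4P$ in place of $4P$. In the appendix we
show that the $\ell^1$ hypothesis can be weakened to $\|u(\cdot,0)\|_{\ell^2}\le C$.
\end{rmk}

We may assume that $\gamma\le1$, and we put $\delta=\gamma/6$. On $\ell^1(\Z)$ we use the
equivalent norm
\begin{equation}\label{eq:norm}
\|f\|=\max\big\{\eps^{\frac12}\|f\|_{\ell^1},\ \eps^{-\frac12}\|f\|_{\ell^\infty}\big\}.
\end{equation}
Then \eqref{eq:hyp} reads $\|u(\cdot,0)\|\le C$. Since
$\|f\|_{\ell^2}^2\le\|f\|_{\ell^1}\|f\|_{\ell^\infty}$ and $\|f\|_{\ell^\infty}\le\|f\|_{\ell^1}$,
\begin{equation}\label{eq:compare}
\|f\|_{\ell^2}\le\|f\|\le\eps^{-\frac12}\|f\|_{\ell^1}.
\end{equation}

On the Fourier side, \eqref{eq:nls} is
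\[
\dot u(n)=-in^2u(n)+2i\sum_{j,k\in\Z}u(n+j)u(n+k)\overline{u(n+j+k)}.
\]
The terms of the sum with $jk=0$ add up to $2\|u\|_{\ell^2}^2u(n)-|u(n)|^2u(n)$. Also,
$n^2-(n+j)^2-(n+k)^2+(n+j+k)^2=2jk$. Hence $v(n,t)=e^{i(n^2-4P)t}u(n,t)$ is governed by the system
\begin{equation}\label{eq:v}
\dot v=\sum_{(j,k)\in S}e^{2ijkt}\,T_{jk}(v,v,v),
\end{equation}
where $S=\{(j,k)\in\Z^2: jk\neq0\}\cup\{(0,0)\}$ and
\[
T_{jk}(f,g,h)(n)=\pm2i\,f(n+j)\,g(n+k)\,\overline{h(n+j+k)},
\]
with the minus sign only for $j=k=0$.

Conversely, any solution $w\in C^1([0,T];\ell^1)$ of \eqref{eq:v} with $w(0)=u(\cdot,0)$ equals
$v$. Indeed, by the same calculation, the bounded function
$\tilde q=\sum_n w(n,t)e^{inx-i(n^2-4P)t}$ satisfies
\[
i\tilde q_t+\tilde q_{xx}+2|\tilde q|^2\tilde q=4\big(\|w\|_{\ell^2}^2-P\big)\tilde q .
\]
This is a Schr\"odinger equation with a bounded real potential, so $\|w(t)\|_{\ell^2}^2=P$ for all
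$t$. Thus $\tilde q$ solves \eqref{eq:nls}, and $\tilde q=q$ by uniqueness.

It is therefore enough to construct a solution of \eqref{eq:v} that moves slowly. The system is
$\pi$-periodic in $t$, and we treat one period at a time.

\begin{prop}\label{prop:step}
There is a constant $K=K(\gamma)$ with the following property. If
$\theta:=KC^2\eps^{1-\gamma}<1$ and $\|f\|\le2C$, then \eqref{eq:v} has a solution
$w\in C^1([0,\pi];\ell^1)$ such that $w(0)=f$ and
\[
\|w(t)-f\|\le C\theta,\qquad 0\le t\le\pi.
\]
\end{prop}

To deduce Theorem~\ref{thm:main}, fix $t>0$ and let $N=\lceil t/\pi\rceil$. If $N\theta<1$, we
apply the proposition $N$ times in succession. This is allowed, since after $l<N$ steps
$\|v(l\pi)\|\le C+lC\theta\le2C$. It gives $\|v(t)-v(0)\|\le NC\theta$. If $N\theta\ge1$,
conservation of the $\ell^2$ norm gives $\|v(t)-v(0)\|_{\ell^2}\le2C\le2NC\theta$. In both cases,
by \eqref{eq:compare},
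\[
\|q(\cdot,t)-e^{it(\Delta+4P)}q(\cdot,0)\|_{L^2}=\sqrt{2\pi}\,\|v(t)-v(0)\|_{\ell^2}
\les NC\theta\les C^3\la t\ra\,\eps^{1-\gamma}.
\]

\medskip
\noindent
{\bf Notation.} Throughout, $\la x\ra=\sqrt{1+x^2}$, so that $\la x+y\ra\le\sqrt2\la x\ra\la y\ra$.
Constants implied by $\les$ depend only on $\gamma=6\delta$.

\section{Estimate of the Fourier sum}\label{sec:sum}
We first recall why the number $d(m)$ of divisors of a positive integer $m=\prod p^{\alpha}$ is
$\les m^\delta$. In the product $d(m)m^{-\delta}=\prod(\alpha+1)p^{-\alpha\delta}$, the factors with
$p^\delta\ge2$ are at most $1$. There are at most $2^{1/\delta}$ other factors, each bounded by
$\sup_{\alpha\ge0}(\alpha+1)2^{-\alpha\delta}$. Since the origin is the only point of $S$ with
$jk=0$, it follows that
\begin{equation}\label{eq:count}
\#\{(j,k)\in S:\ \omega+2jk=m\}\les\la m-\omega\ra^\delta\les\la m\ra^\delta\la\omega\ra^\delta,
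\qquad m,\omega\in\Z.
\end{equation}

\begin{lem}\label{lem:sum}
For all $\omega\in\Z$ and $f,g,h\in\ell^1$,
\[
\sum_{(j,k)\in S}\frac{\|T_{jk}(f,g,h)\|}{\la\omega+2jk\ra^{1-\delta}}
\les\eps^{1-6\delta}\la\omega\ra^\delta\,\|f\|\,\|g\|\,\|h\|.
\]
\end{lem}

\begin{proof}
Let $\|f\|=\|g\|=\|h\|=1$ and write $T_{jk}=T_{jk}(f,g,h)$. As $|g|,|h|\le\eps^{1/2}$, we have
$|T_{jk}(n)|\le2\eps|f(n+j)|$, and so
\begin{equation}\label{eq:each}
\|T_{jk}\|\le2\eps.
\end{equation}
The map $(n,j,k)\mapsto(n+j,n+k,n+j+k)$ is a bijection of $\Z^3$. Hence, by \eqref{eq:compare},
\begin{equation}\label{eq:all}
\sum_{(j,k)\in S}\|T_{jk}\|\le2\eps^{-\frac12}\|f\|_{\ell^1}\|g\|_{\ell^1}\|h\|_{\ell^1}\le2\eps^{-2}.
\end{equation}
Put $R=\eps^{-3}$. By \eqref{eq:count} and \eqref{eq:each}, the terms with $|\omega+2jk|\le R$
contribute
\[
\les\eps\la\omega\ra^\delta\sum_{|m|\le R}\la m\ra^{2\delta-1}
\les\eps\la\omega\ra^\delta R^{2\delta}=\eps^{1-6\delta}\la\omega\ra^\delta.
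\]
By \eqref{eq:all}, the other terms contribute at most $2\eps^{-2}R^{\delta-1}=2\eps^{1-3\delta}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:step}}\label{sec:step}
Let $W$ be the Banach space of series $a(t)=\sum_{m\in\Z}e^{imt}a_m$, with coefficients
$a_m\in\ell^1$, for which
\begin{equation}\label{eq:W}
\|a\|_W=\sum_m\la m\ra^\delta\|a_m\|<\infty.
\end{equation}
Such a series is continuous in $t$, and $\|a(t)\|\le\|a\|_W$. For a constant function $f$ we have
$\|f\|_W=\|f\|$.

For $0\le t\le\pi$ and $m\in\Z$ we have $\int_0^te^{ims}\,ds=\phi_m(t)$, where
\[
\phi_m(t)=\frac{e^{imt}-1}{im}\quad(m\ne0),\qquad
\phi_0(t)=\frac\pi2-\frac2\pi\sum_{l\in\Z,\ l\text{ odd}}\frac{e^{ilt}}{l^2}.
\]
(The last series is that of $|t|$ on $[-\pi,\pi]$.) Reading off the coefficients, we see that
\begin{equation}\label{eq:phi}
\|\phi_m\,g\|_W\les\la m\ra^{\delta-1}\|g\|,\qquad m\in\Z,\quad g\in\ell^1.
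\end{equation}
For $a,b,c\in W$, define
\[
D(a,b,c)=\sum_{m_1,m_2,m_3}\ \sum_{(j,k)\in S}\phi_{m_1+m_2-m_3+2jk}\;T_{jk}(a_{m_1},b_{m_2},c_{m_3}).
\]
We bound each term by \eqref{eq:phi} and apply Lemma~\ref{lem:sum} to the inner sum, with
$\omega=m_1+m_2-m_3$. Since $\la\omega\ra\le2\la m_1\ra\la m_2\ra\la m_3\ra$, the series converges
absolutely in $W$, and
\begin{equation}\label{eq:tri}
\|D(a,b,c)\|_W\le K_0\,\eps^{1-\gamma}\|a\|_W\|b\|_W\|c\|_W
\end{equation}
for some $K_0=K_0(\gamma)$. Moreover, for $0\le t\le\pi$,
\begin{equation}\label{eq:duh}
D(a,b,c)(t)=\int_0^t\sum_{(j,k)\in S}e^{2ijks}\,T_{jk}\big(a(s),b(s),c(s)\big)\,ds.
\end{equation}
To see this, insert the series of $a,b,c$ into the integrand. By \eqref{eq:all}, the resulting
series converges absolutely and uniformly in $\ell^1$. So its sum is continuous, and it can be
integrated term by term.

Now take $K=27K_0$. The map $D$ is trilinear over $\Real$. For $a,b$ in the closed ball of radius
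$3C$ in $W$, \eqref{eq:tri} therefore gives
\[
\|D(a,a,a)\|_W\le C\theta,\qquad \|D(a,a,a)-D(b,b,b)\|_W\le\theta\|a-b\|_W.
\]
Since $\|f\|\le2C$ and $\theta<1$, the map $a\mapsto f+D(a,a,a)$ is a contraction of this ball into
itself. Its fixed point $w$ satisfies $\|w-f\|_W\le C\theta$. By \eqref{eq:duh}, the restriction of
$w$ to $[0,\pi]$ is a $C^1$ solution of \eqref{eq:v} with $w(0)=f$. This proves
Proposition~\ref{prop:step}, and with it Theorem~\ref{thm:main}. \qed

\begin{rmk}
No power of $\eps$ higher than the first is possible in \eqref{eq:claim}. Indeed,
$\|w-f-D(f,f,f)\|_W\le C\theta^2$, and $\phi_{2jk}(\pi)=0$ for $jk\ne0$, so
\[
\big\|w(\pi)-f+2\pi i|f|^2f\big\|\le C\theta^2.
\]
Let $1/\eps$ be an integer, and let $f$ equal $\eps^{1/2}$ at $1/\eps$ points and vanish elsewhere.
Taking $C=1$ and $\gamma<1/2$, we get $\|w(\pi)-f\|_{\ell^2}=2\pi\eps+o(\eps)$ as $\eps\to0$.
\end{rmk}

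\appendix

\section{Data without an $\ell^1$ bound}
The following extension is not needed for Theorem~\ref{thm:main}.

\begin{theo}
The estimate \eqref{eq:claim} remains valid if \eqref{eq:hyp} is replaced by
$\|u(\cdot,0)\|_{\ell^\infty}\le C\eps^{1/2}$ and $\|u(\cdot,0)\|_{\ell^2}\le C$.
\end{theo}

\begin{proof}
Truncating the Fourier series preserves the hypotheses, so by continuity of the flow in $L^2$ we may
assume that $u(\cdot,0)\in\ell^1$. Choose $\kappa>0$ with $\kappa\|u(\cdot,0)\|_{\ell^1}\le C$, and
replace \eqref{eq:norm} by
\[
\|f\|=\max\big\{\kappa\|f\|_{\ell^1},\ \|f\|_{\ell^2},\ \eps^{-\frac12}\|f\|_{\ell^\infty}\big\}.
\]
This norm is again equivalent to the $\ell^1$ norm and dominates the $\ell^2$ norm, and
$\|u(\cdot,0)\|\le C$. The arguments of Sections~\ref{sec:main} and~\ref{sec:step} thus apply once
Lemma~\ref{lem:sum} is proved for it, with a constant independent of $\kappa$.

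Let $\|f\|=\|g\|=\|h\|=1$. The bound \eqref{eq:each} still holds, so only the terms with
$|\omega+2jk|>R$ need attention. The change of variables used for \eqref{eq:all} gives
$\sum_S\|T_{jk}\|_{\ell^2}^2\le4$. Minkowski's inequality, applied to
\[
\|T_{jk}\|_{\ell^1}=2\sum_n|f(n)|\,|g(n+k-j)|\,|h(n+k)|,
\]
gives $\sum_S\|T_{jk}\|_{\ell^1}^2\le4\|f\|_{\ell^1}^2\|g\|_{\ell^2}^2\|h\|_{\ell^2}^2\le4\kappa^{-2}$.
Hence $\sum_S\|T_{jk}\|^2\le8/\eps$. By the Cauchy--Schwarz inequality and \eqref{eq:count}, the
terms in question contribute
\[
\les\eps^{-\frac12}\Big(\la\omega\ra^\delta\sum_{|m|>R}\la m\ra^{3\delta-2}\Big)^{\frac12}
\les\eps^{-\frac12}R^{\frac{3\delta-1}2}\la\omega\ra^{\frac\delta2}
\le\eps^{1-6\delta}\la\omega\ra^\delta. \qedhere
\]
\end{proof}

\end{document}
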